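\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{main}{Wehrung's Coordinatization Theorem}
\newtheorem*{emb}{Embedding Theorem}

\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$ Claim~\theclaim.}}
{\end{proof}}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\famm}[2]{(#1\mid #2)}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Banaschewski traces and projections]
{Banaschewski traces and coordinatization by rings generated by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

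\begin{abstract}
A \emph{Banaschewski trace} on a lattice with zero is a coherent choice of
sectional complements along a cofinal family. Wehrung proved that \emph{a
sectionally complemented modular lattice with a large $4$-frame, or an
Arguesian one with a large $3$-frame, is coordinatizable if and only if it has
a Banaschewski trace}. We give a direct proof: once the lattice is represented
by subgroups of an abelian group, the projections compatible with the trace
generate a coordinatizing ring. The proof assumes neither the existence nor the
uniqueness part of J\'onsson's Coordinatization Theorem. The subgroup
representation comes from classical projective geometry, and the main step
after it is Gaussian elimination.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Extending von~Neumann's work, Bjarni J\'onsson showed in~\cite{Jons60} that a
complemented modular lattice with a large $4$-frame is \emph{coordinatizable},
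that is, isomorphic to the lattice~$\LL(R)$ of principal right ideals of a
regular ring~$R$. In~\cite{Jons62} he replaced the unit of the lattice by a
countable cofinal sequence, allowing rings without unit. Friedrich Wehrung
showed that some such assumption is needed~\cite{Wehr11}, and he found the
exact one~\cite[Theorem~6.6]{Wehr10}. (Definitions are in
Section~\ref{S:Basic}.)

\begin{main}
Suppose that the sectionally complemented modular lattice~$L$ has a large
$4$-frame, or is Arguesian and has a large $3$-frame. Then each of the
following conditions implies the other two:
\begin{enumerate}
\item[(i)] $L$ is coordinatizable;
\item[(ii)] $L$ has a normal Banaschewski trace;
\item[(iii)] $L$ has a Banaschewski trace.
\end{enumerate}
\end{main}

The substance lies in (iii)$\Rightarrow$(i). The proof in~\cite{Wehr10}, which
develops that of \cite[Theorem~10.3]{Jons62}, first coordinatizes principal
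ideals of~$L$ by J\'onsson's theorem. It then invokes a second theorem, that
these coordinatizations are unique up to a unique isomorphism
(Micol~\cite{Micol}, Herrmann~\cite{Herr}). This is used to lift inclusions of
ideals to embeddings onto corner rings, and again to show that the embeddings
form a direct system. Finally, the functor~$\LL$ is applied to the direct limit.

We prove the theorem without either of these two results, and with nothing to
lift. Represent~$L$ by subgroups of a single abelian group~$M$. A trace then
gives decompositions $M=M_i\oplus N_i$, with the~$M_i$ cofinal in~$L$, and we
show the following:
\begin{quote}\em
The projections of~$M$ onto~$X$ along $Y\oplus N_i$, where $X,Y\in L$ and
$X\oplus Y=M_i$, generate a regular ring that coordinatizes~$L$.
\end{quote}
A generator at stage~$i$ is also a generator at every later stage, so the ring
is just a directed union of subrings of $\End M$ (Section~\ref{S:Trace}). Each
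stage is handled by Proposition~\ref{P:Proj}, which we prove in full. Apart from
the textbook facts of Section~\ref{S:Basic}, our only input is the classical
embedding of complemented modular lattices into subgroup lattices, stated in
Section~\ref{S:Emb}. That embedding is also the starting point of the proofs of
J\'onsson's theorem in~\cite{Jons60} and~\cite{Herr}, so it already underlies
the argument of~\cite{Wehr10}. As every bounded lattice has a trace, we obtain
J\'onsson's theorem as a special case.

The closest earlier work in method is Herrmann's~\cite{Herr}, which draws on
Luca Giudici's thesis and derives the unital theorem from the same embedding by
linear algebra. In particular, it is known that a lattice as in
Proposition~\ref{P:Proj} consists of the images of the members of some regular
ring of endomorphisms; see also \cite[Fact~2.5]{HeNi}. Computing with graphs of
homomorphisms goes back to von~Neumann. The reduction from~$r$ to $r-rsr$ is
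McCoy's, and we use it as in the standard proof that matrix rings over regular
rings are regular (cf.~\cite[Chapter~1]{Good91}). It is also classical that
matrix rings are generated by their idempotents. Lemma~\ref{L:Large} and the
implication (i)$\Rightarrow$(ii) are known, and their proofs are included for
completeness. Our contribution is to use generation by projections, inside one
group, in place of the lifting argument, together with a short proof of
Proposition~\ref{P:Proj}.

\section{Basic concepts}\label{S:Basic}

Let~$L$ be a modular lattice with zero. We write~$\oplus$ for independent
joins, and $L\dnw u:=\setm{x\in L}{x\leq u}$. A \emph{sectional complement}
of~$x$ in~$y$ is an element~$z$ with $x\oplus z=y$. We assume that~$L$ is
\emph{sectionally complemented}, meaning that such a~$z$ exists whenever
$x\leq y$. Elements $x,y$ are \emph{perspective} if $x\oplus c=y\oplus c$ for
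some~$c$. The \emph{neutral} ideals of~$L$ are the ideals closed under
perspectivity, and an element is \emph{large} if no proper neutral ideal
contains it. A \emph{large $n$-frame} consists of independent elements
$a_0,\dots,a_{n-1}$, with~$a_0$ large, and elements~$c_k$ such that
$a_0\oplus c_k=a_k\oplus c_k$ for $0<k<n$. See~\cite{GLT2} for background,
including the Arguesian identity.

We write $x\lesssim a$ if there is an element~$c$, called an \emph{axis}, with
$x\wedge c=0$ and $x\leq a\vee c$. This holds if~$x$ is below~$a$ or perspective
to~$a$, and it is inherited by elements below~$x$. Replacing~$c$ by a sectional
complement of $a\wedge c$ in $(a\vee x)\wedge c$, we obtain a \emph{reduced}
axis, that is, one with $a\oplus c=a\vee x$. Such an axis makes~$x$ perspective
to $a\wedge(x\vee c)$ within $L\dnw(a\vee x)$.

Let~$\Lambda$ be an upward directed poset with least element~$0$. Following
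\cite[Definition~5.1]{Wehr10}, a family
$\famm{t_i^j}{i\leq j\text{ in }\Lambda}$ in~$L$ is a \emph{Banaschewski trace}
if the elements~$t_0^i$ are cofinal in~$L$ and
\[
t_i^k=t_i^j\oplus t_j^k\quad\text{whenever }i\leq j\leq k\,.
\]
It is \emph{normal} if $t_0^i\neq t_0^j$ whenever $i<j$.

Rings are associative and need not have a unit. A ring~$R$ is \emph{regular} if
$r\in rRr$ for all $r\in R$. In that case every finitely generated one-sided
ideal is generated by an idempotent, and $\LL(R):=\setm{rR}{r\in R}$ is a
sublattice of the lattice of right ideals \cite{FrHa54,Good91}. For an abelian
group~$M$, we denote by $\Sub M$ its subgroup lattice and by $\End M$ its
endomorphism ring, acting on the left.

\section{Large elements and lattices of subgroups}\label{S:Emb}

The following is essentially J\'onsson's \cite[Lemma~1.4]{Jons60}.

\begin{lemma}\label{L:Large}
Let~$a$ be large in a sectionally complemented modular lattice~$L$. Then every
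element of~$L$ is a finite independent join of elements $x\lesssim a$. In
particular, $a$ is large in $L\dnw u$ for each $u\geq a$.
\end{lemma}

\begin{proof}
Let~$I$ be the set of finite joins of elements $x\lesssim a$. Any such join can
be made independent by shrinking its terms. So it suffices to show that
$y\lesssim z\in I$ implies $y\in I$, for then~$I$ is a neutral ideal
containing~$a$.

Let $z=x_1\vee\dots\vee x_n$ with all $x_k\lesssim a$, let~$b_0$ be an axis for
$y\lesssim z$, and put $b_k:=b_{k-1}\vee x_k$. Then~$y$ is the join of
sectional complements~$y_k$ of $y\wedge b_{k-1}$ in $y\wedge b_k$, and
$y_k\lesssim x_k$ with axis~$b_{k-1}$. Hence we may assume that
$y\lesssim x\lesssim a$. Write
\[
y\wedge(a\vee x)=(y\wedge x)\oplus y'\quad\text{and}\quad
y=\bigl(y\wedge(a\vee x)\bigr)\oplus y''\,.
\]
Then $y\wedge x\lesssim a$, and $y'\lesssim a$ with axis~$x$. Choose reduced
axes~$c$ for $y''\lesssim x$ and~$d$ for $x\lesssim a$. From
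$(a\vee x)\wedge(x\vee y'')=x$ we get $d\wedge(x\vee y'')=0$, so
$(c\vee d)\wedge(x\vee y'')=c$. Thus $y''\wedge(c\vee d)=0$, and
$y''\lesssim a$ with axis $c\vee d$.
\end{proof}

We quote the next result from Frink~\cite{Frink} and
J\'onsson~\cite{Jons54,Jons60}; see also~\cite{Herr}.

\begin{emb}
A complemented modular lattice that has a large $4$-frame, or is Arguesian and
has a large $3$-frame, has a zero-preserving lattice embedding into $\Sub M$ for
some abelian group~$M$.
\end{emb}

This is a statement of projective geometry, and its proof involves no regular
rings. Frink embeds the lattice into a product of subspace lattices of
irreducible projective spaces, which are Desarguesian if the lattice is
Arguesian. A large $n$-frame yields~$n$ independent points in each nontrivial
factor. So each such factor comes from a vector space, and~$M$ is the direct sum
of these vector spaces.

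\begin{corollary}\label{C:Emb}
The Embedding Theorem also holds for sectionally complemented modular lattices.
\end{corollary}

\begin{proof}
We take the usual reduced product. Let~$u$ range over the directed set of upper
bounds of the frame in the given lattice~$L$. By Lemma~\ref{L:Large} and the
Embedding Theorem, there are zero-preserving embeddings
$\varphi_u\colon L\dnw u\to\Sub M_u$. Let~$M$ be $\prod_uM_u$ modulo the
families that are eventually zero. Send $x\in L$ to the group of classes of
families~$(m_u)$ such that $m_u\in\varphi_u(x)$ eventually. This map preserves
zero, meets, joins, and the relation~$\nleq$, because each~$\varphi_u$ does.
\end{proof}

\section{The ring generated by the projections}\label{S:Proj}

In this section, $M$ is an abelian group and~$L$ is a complemented sublattice of
$\Sub M$ containing~$0$ and~$M$. An \emph{$L$-projection} is the projection
of~$M$ onto~$X$ along~$Y$, where $X,Y\in L$ and $M=X\oplus Y$.

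For $X,Y\in L$ with $X\cap Y=0$, call a homomorphism $f\colon X\to Y$
\emph{admissible} if its graph $\Gamma(f):=\setm{x-fx}{x\in X}$ belongs to~$L$.
Denote by $[X,Y]$ the set of these homomorphisms. Their graphs are exactly the
sectional complements in~$L$ of~$Y$ in $X\oplus Y$, and
$\ker f=X\cap\Gamma(f)$.

\begin{lemma}\label{L:Graph}
Let $X,Y,Z\in L$ be independent.
\begin{enumerate}
\item[(i)] If $f\in[X,Y]$, then $\im f\in L$ and $fgf=f$ for some $g\in[Y,X]$.

\item[(ii)] If $f\in[X,Y]$ and $g\in[Y,Z]$, then $gf\in[X,Z]$.

\item[(iii)] A homomorphism $X\to Y\oplus Z$ is admissible if and only if its
two components are. A homomorphism $X\oplus Y\to Z$ is admissible if and only if
its two restrictions are.

\item[(iv)] If $[X,Z]$ contains an injective map, then $[X,Y]$ is an additive
group.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Both $\ker f$ and $\im f=Y\cap(X+\Gamma(f))$ belong to~$L$. Write
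$X=X'\oplus\ker f$ and $Y=Y'\oplus\im f$ in~$L$. Let~$g$ be the inverse
of~$f|_{X'}$ on $\im f$, and zero on~$Y'$. Then $fgf=f$ and
$\Gamma(g)=\bigl(\Gamma(f)\cap(X'+Y)\bigr)+Y'$.

(ii). We have $\Gamma(gf)=(\Gamma(f)+\Gamma(g))\cap(X+Z)$.

(iii). For $f\colon X\to Y$, $g\colon X\to Z$, and $h\colon X\oplus Y\to Z$, we
have
\begin{align*}
\Gamma(f+g)&=(\Gamma(f)+Z)\cap(\Gamma(g)+Y)\,,&
\Gamma(f)&=(\Gamma(f+g)+Z)\cap(X+Y)\,,\\
\Gamma(h)&=\Gamma(h|_X)+\Gamma(h|_Y)\,,&
\Gamma(h|_X)&=\Gamma(h)\cap(X+Z)\,.
\end{align*}

(iv). The zero map is admissible. Let $f,g\in[X,Y]$ and let $v\in[X,Z]$ be
injective. For $x,x'\in X$, the element $(x-fx-vx)+(gx'+vx')$ lies in $X+Y$
exactly when $x=x'$. Hence
\[
\Gamma(f-g)=\bigl(\Gamma(f+v)+\im(g+v)\bigr)\cap(X+Y)\,,
\]
which belongs to~$L$ by~(iii) and~(i).
\end{proof}

\begin{proposition}\label{P:Proj}
If~$L$ has a large $3$-frame, then the subring~$E$ of $\End M$ generated by the
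$L$-projections is regular, and $L=\setm{\im r}{r\in E}$.
\end{proposition}

\begin{proof}
Let $A_0,A_1,A_2$ be the independent elements of the frame. Applying
Lemma~\ref{L:Large} to a complement of their sum, we get
$M=A_0\oplus\dots\oplus A_n$ in~$L$, with all $A_j\lesssim A_0$. Let~$e_j$ be
the projection onto~$A_j$ along $B_j:=\sum_{i\neq j}A_i$. We regard a
homomorphism defined on~$A_j$ (resp., on~$B_j$) as an endomorphism of~$M$ that
vanishes on~$B_j$ (resp., on~$A_j$). Put $S_{ij}:=[A_j,A_i]$ for $i\neq j$, and
let~$S$ be the subring of $\End M$ generated by these sets. We shall prove the
conclusion for~$S$, and then check that $S=E$.

Reduced axes for $A_j\lesssim A_0$ (where $j>0$), for $A_0\lesssim A_1$, and for
$A_0\lesssim A_2$ are graphs of injective admissible maps. So, by
Lemma~\ref{L:Graph}(ii), there is an injective admissible map $A_j\to A_k$
whenever $k\leq2$ and $k\neq j$. By Lemma~\ref{L:Graph}(i), it has an admissible
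left inverse. Thus, for all~$i$ and~$j$, possibly equal,
\begin{equation}\label{Eq:Spare}
\text{there are }k\notin\{i,j\},\ u\in S_{jk},\text{ and }v\in S_{kj}
\text{ such that }uv=e_j\,.
\end{equation}
In particular, $S$ contains each~$e_j$, and so it contains~$1$.

\begin{claim}\label{Cl:Entries}
$e_iSe_j=S_{ij}$ whenever $i\neq j$. Furthermore, $(1-e_j)Se_j=[A_j,B_j]$ and
$e_jS(1-e_j)=[B_j,A_j]$.
\end{claim}

\begin{cproof}
By~\eqref{Eq:Spare} and Lemma~\ref{L:Graph}(iv), $S_{ij}$ is an additive group.
So we need only show that it contains each composite $f_m\cdots f_1$ of
admissible maps along a path $A_j\to\dots\to A_i$ in which consecutive indices
differ. If $m>1$, the path can be shortened. Indeed, if some three consecutive
indices are distinct, we apply Lemma~\ref{L:Graph}(ii). Otherwise the indices
begin with $j,i,j,i$. With $u,v$ as in~\eqref{Eq:Spare}, the same lemma then
gives
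\[
f_3f_2f_1=(f_3u)\bigl((vf_2)f_1\bigr)\in S_{ij}\,.
\]
This proves the first equality. The other two follow by
Lemma~\ref{L:Graph}(iii).
\end{cproof}

\begin{claim}\label{Cl:Good}
Every $r\in S$ satisfies $r\in rSr$ and $\im r\in L$.
\end{claim}

\begin{cproof}
Call~$r$ \emph{good} if it has these two properties. To show that~$r$ is good,
it is enough to find $s\in S$ such that
\begin{equation}\label{Eq:Pivot}
\im(rsr)\in L\quad\text{and}\quad r-rsr\text{ is good}.
\end{equation}
Indeed, $r-rsr$ then lies in $(r-rsr)S(r-rsr)\subseteq rSr$, while
$\im r=\im(rsr)+\im(r-rsr)$. We treat in turn a diagonal entry, a column, and a
whole matrix.

Let $r\in e_jSe_j$, and take $k,u,v$ as in~\eqref{Eq:Spare}. By
Claim~\ref{Cl:Entries}, $ru\in S_{jk}$. By Lemma~\ref{L:Graph}(i),
$\im(ru)\in L$ and $ru=(ru)g(ru)$ for some $g\in S$. As $r=ruv$, we get
$\im r=\im(ru)$ and $r=rugr$. So~$r$ is good.

Next let $r\in Se_j$. By Claim~\ref{Cl:Entries}, $f:=(1-e_j)r$ belongs to
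$[A_j,B_j]$. Choose $s\in[B_j,A_j]\subseteq S$ with $fsf=f$, and put
$h:=-e_jrs\in[B_j,A_j]$. As $sr=sf$, we have $rsr=f-hf$. Hence
$\im(rsr)=\Gamma(h)\cap(\im f+A_j)$ belongs to~$L$, and $r-rsr=e_jr+hf$ belongs
to $e_jSe_j$. So~\eqref{Eq:Pivot} holds.

For arbitrary~$r$, we use induction on the number of nonzero columns~$re_j$.
Let $c:=re_j$ be one of them. As~$c$ is good and $c=ce_j$, there is $s\in e_jS$
with $csc=c$. Then $rsr=csr$ and $rsre_j=c$, so $\im(rsr)=\im c\in L$. Moreover,
$r-rsr=(1-rs)r$ vanishes in column~$j$ and in every column where~$r$ does.
So~\eqref{Eq:Pivot} holds again.
\end{cproof}

\begin{claim}\label{Cl:Onto}
Every $Y\in L$ is the image of an element of~$S$.
\end{claim}

\begin{cproof}
As~$S$ is regular, any sum $rS+sS$ has the form~$tS$, and then
$\im r+\im s=\im t$. Now~$Y$ is the sum, over~$j$, of sectional complements of
$Y\cap\sum_{i<j}A_i$ in $Y\cap\sum_{i\leq j}A_i$, and the $j$th of these
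meets~$B_j$ trivially. So we may assume that $Y\cap B_j=0$ for some~$j$.

Extend~$Y$ to a complement~$\Gamma(f)$ of~$B_j$, where
$f\in[A_j,B_j]\subseteq S$. Then $Y=(1-f)X$ for $X:=(Y+B_j)\cap A_j\in L$. With
$k,v$ as in~\eqref{Eq:Spare}, Lemma~\ref{L:Graph}(iii),(i) gives a left inverse
$g\in[A_k,X]\subseteq S_{jk}$ of the injective map~$v|_X$. Hence $\im g=X$, and
$Y=\im\bigl((1-f)g\bigr)$.
\end{cproof}

It remains to see that $S=E$. If $f\in S_{ij}$, then $e_j-f$ is the projection
onto~$\Gamma(f)$ along~$B_j$, so $f=e_j-(e_j-f)\in E$. Conversely, let
$M=X\oplus Y$ in~$L$, and write $X=\im r$ and $Y=\im s$ with $r,s\in S$. An
idempotent generator of $rS+sS$ has image~$M$, so it is~$1$. Thus $1=rr'+ss'$
for some $r',s'\in S$, and $rr'\in S$ is the projection onto~$X$ along~$Y$.
\end{proof}

\section{From Banaschewski traces to regular rings}\label{S:Trace}

\begin{proof}[Proof of Wehrung's Coordinatization Theorem]
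(iii)$\Rightarrow$(i). By Corollary~\ref{C:Emb}, we may take~$L$ to be a
sublattice of $\Sub M$ containing~$0$. Shrinking~$M$, we may assume that it is
the union of the members of~$L$. Let
$\famm{T_i^j}{i\leq j\text{ in }\Lambda}$ be a Banaschewski trace on~$L$, and
put
\[
M_i:=T_0^i\quad\text{and}\quad N_i:=\bigcup_{k\geq i}T_i^k\,.
\]
Taking directed unions over~$k$ in $T_0^k=T_0^i\oplus T_i^k$ and in
$T_i^k=T_i^j\oplus T_j^k$, we get
\[
M=M_i\oplus N_i\quad\text{and}\quad N_i=T_i^j\oplus N_j\,,
\quad\text{whenever }i\leq j\,.
\]
Let~$R_i$ be the subring of $\End M$ generated by the projections onto~$X$ along
$Y\oplus N_i$, for all $X,Y\in L$ with $X\oplus Y=M_i$. If $i\leq j$, then
$Y\oplus N_i=(Y\oplus T_i^j)\oplus N_j$, so each generator of~$R_i$ is a
generator of~$R_j$. Hence $R:=\bigcup_{i\in\Lambda}R_i$ is a ring.

The ring~$R_i$ is the subring of $\End M_i$ generated by the
$(L\dnw M_i)$-projections, with its members extended by zero on~$N_i$. For all
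large enough~$i$, the lattice $L\dnw M_i$ contains the frame, which is large
there by Lemma~\ref{L:Large}. For those~$i$, Proposition~\ref{P:Proj} says
that~$R_i$ is regular and that the images of its elements are exactly the
members of $L\dnw M_i$. Therefore~$R$ is regular and $L=\setm{\im r}{r\in R}$.

Let $r,s\in R$, and choose $t\in R$ with $sts=s$. If $\im r\subseteq\im s$, then
$r=str$, so $rR\subseteq sR$. The converse holds because $r\in rR$. Thus
$rR\mapsto\im r$ is an order-isomorphism, hence a lattice isomorphism,
from~$\LL(R)$ onto~$L$.

(i)$\Rightarrow$(ii). Here we follow \cite[Proposition~6.1]{Wehr10}. Let~$R$ be
a regular ring. Order the set~$\Lambda$ of its idempotents by letting $e\utr f$
mean $e=ef=fe$; the least element is~$0$. This order is upward directed
(cf.~\cite{FaUt63}). Indeed, given $e,f\in\Lambda$, choose $g,h\in\Lambda$ with
\[
gR=eR+fR\quad\text{and}\quad Rh=R(e-eg)+R(f-fg)\,.
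\]
Then $hg=0$, so $p:=g+h-gh$ satisfies $pg=g$ and $ph=h$, and is idempotent.
Moreover, $pe=pge=e$ and $ep=eg+(e-eg)h=e$. So $e\utr p$, and likewise
$f\utr p$.

Put $T_e^f:=(f-e)R$ for $e\utr f$. If $e\utr f\utr g$, then $f-e$ and $g-f$ are
orthogonal idempotents with sum $g-e$, so $T_e^g=T_e^f\oplus T_f^g$. Every
member of~$\LL(R)$ has the form $T_0^e=eR$. Finally, $e\utr f$ and $eR=fR$ give
$f=ef=e$. So this family is a normal Banaschewski trace on~$\LL(R)$.

(ii)$\Rightarrow$(iii) holds by definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FaUt63}
C. Faith and Y. Utumi,
\emph{On a new proof of Litoff's theorem},
Acta Math. Acad. Sci. Hungar.~\textbf{14} (1963), 369--371.

\bibitem{Frink}
O. Frink,
\emph{Complemented modular lattices and projective spaces of infinite
dimension},
Trans. Amer. Math. Soc.~\textbf{60} (1946), 452--467.

\bibitem{FrHa54}
K.\,D. Fryer and I. Halperin,
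\emph{Coordinates in geometry},
Trans. Roy. Soc. Canada Sect.~III (3)~\textbf{48} (1954), 11--26.

\bibitem{Good91}
K.\,R. Goodearl,
``Von Neumann Regular Rings'', second edition, Krieger, Malabar, FL, 1991.

\bibitem{GLT2}
G. Gr\"atzer,
``General Lattice Theory'', second edition, Birkh\"auser, Basel, 1998.

\bibitem{Herr}
C. Herrmann,
\emph{Generators for complemented modular lattices and the von
Neumann--J\'onsson Coordinatization Theorems},
Algebra Universalis~\textbf{63} (2010), 45--64.

\bibitem{HeNi}
C. Herrmann and N. Niemann,
\emph{Representations of $*$-regular rings and their ortholattices of
projections}, arXiv:1908.00304.

\bibitem{Jons54}
B. J\'onsson,
\emph{Modular lattices and Desargues' theorem},
Math. Scand.~\textbf{2} (1954), 295--314.

\bibitem{Jons60}
B. J\'onsson,
\emph{Representations of complemented modular lattices},
Trans. Amer. Math. Soc.~\textbf{97} (1960), 64--94.

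\bibitem{Jons62}
B. J\'onsson,
\emph{Representations of relatively complemented modular lattices},
Trans. Amer. Math. Soc.~\textbf{103} (1962), 272--303.

\bibitem{Micol}
F. Micol,
``On representability of $*$-regular rings and modular ortholattices'',
PhD thesis, TU Darmstadt, 2003.

\bibitem{Wehr10}
F. Wehrung,
\emph{Coordinatization of lattices by regular rings without unit and
Banaschewski functions},
Algebra Universalis~\textbf{64} (2010), 49--67; arXiv:0903.4756.

\bibitem{Wehr11}
F. Wehrung,
\emph{A non-coordinatizable sectionally complemented modular lattice with a
large J\'onsson four-frame},
Adv. in Appl. Math.~\textbf{47} (2011), 173--193; arXiv:1003.5158.

\end{thebibliography}
\end{document}
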